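# Uniqueness for stochastic power law fluids below the Ladyzhenskaya–Lions exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terasawa and Yoshida proved pathwise uniqueness for stochastic power law fluids on $\mathbb T^d$ when $p\ge 1+d/2$. We lower this threshold in every dimension $d\ge3$, for arbitrary $L^2$ initial data and arbitrary trace-class noise. In dimension three we obtain the whole energy-subcritical range $p>11/5$. The main new ingredient is an $L^\infty$ bound for the strain in the three-dimensional $p$-Stokes system for $2\le p\le 2.26$.

## 1. Introduction

Let $\mathbb T^d=(\mathbb R/\mathbb Z)^d$, $\nu>0$, $p\ge2$, $p'=p/(p-1)$, and
$$e(u)=\tfrac12(\nabla u+\nabla u^{\mathsf T}),\qquad S(e)=2\nu\mu(|e|)e,\qquad \mu(t)=(1+t^2)^{(p-2)/2}.$$
Let $H$ and $V$ be the spaces of divergence-free, mean-zero vector fields in $L^2$ and $W^{1,p}$. We study
$$du+\big[\operatorname{div}(u\otimes u)-\operatorname{div}S(e(u))+\nabla\pi\big]dt=\sigma(u)\,dW,\qquad \operatorname{div}u=0. \tag{1.1}$$
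Here $W$ is a cylindrical Wiener process, and $\sigma$ is a Lipschitz map from $H$ to the Hilbert–Schmidt operators with values in $H$. The equation of Terasawa and Yoshida [TY] is the case $\sigma=\Gamma^{1/2}$ with $\Gamma$ of trace class.

An *energy solution* on $[0,T]$ is an adapted process with paths in $L^\infty(0,T;H)\cap L^p(0,T;V)$ that satisfies (1.1) against smooth divergence-free test functions. The energy is scaling-critical at $p_c=(3d+2)/(d+2)$, which equals $11/5$ for $d=3$.

### Previous results

*Finite-energy data.* Uniqueness for all $u_0\in H$ is known for $p\ge1+d/2$. In the deterministic case this is due to Ladyzhenskaya [La] and Lions [Li]. In the stochastic case it is [TY, Theorem 2.2.1]; see [LR, RSZ] for more general noise.

*More regular data.* Below $1+d/2$, the known results require extra regularity. For $d=3$ and $p\ge11/5$, uniqueness holds:

- for the deterministic periodic problem with $u_0\in H^1$ [MNRR, §5.4];
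- for the deterministic Dirichlet problem with $u_0\in W^{1,p}$, by Bulíček, Kaplický and Pražák [BKP], who build on [BEKP] and point out that uniqueness in the general energy class is open;
- for the stochastic periodic problem with $u_0\in H^1$ and additive $H^1$-valued noise, by Lü and Zhu [LZ], who use a slightly different form of $S$.

*Non-uniqueness.* For $d\ge3$ and $p<p_c$, distributional solutions are not unique [BMS, LZ]. These solutions need not lie in the energy class.

### New results

Define
$$p_*(3)=\frac{11}5,\qquad p_*(d)=\max\Big\{\frac{d+1}2,\ \frac{d+\sqrt{d^2+32}}4\Big\}\quad(d\ge4).$$

| $d$ | 3 | 4 | 5 | 6 | $\ge7$ |
|---|---|---|---|---|---|
| previous threshold | 2.5 | 3 | 3.5 | 4 | $(d+2)/2$ |
| $p_*(d)$ | 2.2 | 2.732… | 3.137… | 3.561… | $(d+1)/2$ |

**Theorem 1.** *Let $d\ge3$, $p>p_*(d)$ and $T>0$.*

*(a) Energy solutions of (1.1) are pathwise unique. For every $u_0\in H$ there is a probabilistically strong energy solution, and it is unique in law.*

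*(b) Let $\sigma$ be constant and let $u$ be an energy solution. There is a finite random variable $C_u$ such that, almost surely, every path $\tilde u\in L^\infty(0,T;H)\cap L^p(0,T;V)$ solving (1.1) with the same noise path satisfies*
$$\sup_{t\le T}\|u(t)-\tilde u(t)\|_2\le C_u\|u(0)-\tilde u(0)\|_2 .$$
*If $\sigma=0$, then $C_u$ depends only on $\|u(0)\|_2,T,d,p,\nu$.*

Thus the uniqueness theorem of [TY] holds for $p>p_*(d)$ with no additional hypothesis. To my knowledge, Theorem 1 is new even for $\sigma=0$. The endpoint $p=11/5$ with $L^2$ data is not covered, and I do not claim that $p_*(d)$ is optimal for $d\ge4$.

To reach $11/5$ we prove the following elliptic estimate. Write $[\,\cdot\,]_\gamma$ for the $\gamma$-Hölder seminorm.

**Theorem 2.** *Let $d=3$ and $2\le p\le2.26$. Suppose $v\in V$ solves*
$$\operatorname{div}\big(\mu(|e(v)|)e(v)\big)=\operatorname{div}Z+\nabla\pi,$$
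*where $Z$ is a symmetric matrix field such that, for some $\ell\in(0,1]$ and $K>0$,*
$$\|Z\|_\infty+\ell^{1/4}[Z]_{1/4}+\ell^{-3/p'}\|Z\|_{p'}\le K^{p-1}. \tag{1.2}$$
*Then $\|e(v)\|_\infty\le C(p)K$.*

The available Calderón–Zygmund theory for this system gives $e(v)\in L^q$ for $q<3p$ [DK]. See [BD, §1] for an account of the open regularity problems.

### Method

Uniqueness follows once the quadratic form $\int e(u)w\cdot w$ is controlled by the viscous term and a time-integrable multiple of $\|w\|_2^2$. Section 3 proves Theorem 2. Section 4 obtains this control for a regularized deterministic flow. Section 5 compares $u$ with that flow on dyadic time intervals.

The use of power weights under a Cordes-type condition follows Koshelev [Ko]. The use of a $K$-functional for Lipschitz maps comes from nonlinear interpolation [Ta]. Time regularity as a route to uniqueness appears in [BEKP, BKP], and the $H^1$ estimate used for $d\ge4$ follows [MNRR].

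## 2. Preliminaries

Put $F(e)=\mu(|e|)^{1/2}e$ and
$$\langle Av,w\rangle=\int S(e(v)):e(w),\qquad \langle B(v),w\rangle=-\int v\otimes v:\nabla w,$$
$$\Phi(v)=\frac{2\nu}p\int\big[(1+|e(v)|^2)^{p/2}-1\big].$$
The functional $\Phi$ is convex, with derivative $A$. We use the standard inequalities
$$\begin{gathered}(S(a)-S(b)):(a-b)\asymp|F(a)-F(b)|^2\asymp(1+|a|+|b|)^{p-2}|a-b|^2,\\ |S(a)-S(b)|\lesssim(1+|a|+|b|)^{p-2}|a-b|.\end{gathered}\tag{2.1}$$
With Korn's inequality they give
$$\begin{gathered}\Phi(v)\asymp\langle Av,v\rangle\asymp\|F(e(v))\|_2^2\asymp\|\nabla v\|_2^2+\|\nabla v\|_p^p,\\ \langle Au-Av,u-v\rangle\asymp\|F(e(u))-F(e(v))\|_2^2\gtrsim\|\nabla(u-v)\|_2^2+\|\nabla(u-v)\|_p^p.\end{gathered}\tag{2.2}$$

Let $p>p_c$; note that $p_*(d)\ge p_c$. The Gagliardo–Nirenberg inequality gives
$$\|B(v)\|_{V^*}\lesssim\|v\|_{2p'}^2\lesssim\|v\|_2^{2-2\theta}\|\nabla v\|_p^{2\theta},\qquad \theta=\frac d{(d+2)p-2d}, \tag{2.3}$$
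where $\theta<1$ and $2\theta<p-1$. The drift of an energy solution therefore lies in $L^{p'}(0,T;V^*)$. By [KR], the solution is continuous in $H$ and Itô's formula for $\|\cdot\|_2^2$ applies.

We have $\langle B(v),v\rangle=0$ and, for $w=u-v$,
$$\langle B(u)-B(v),w\rangle=\int e(u)w\cdot w=\int e(v)w\cdot w. \tag{2.4}$$
For $d/2<q<\infty$ set $\lambda_q(v)=\|e(v)\|_q^{2q/(2q-d)}$, and set $\lambda_\infty(v)=\|e(v)\|_\infty$. The inequalities of Hölder, Gagliardo–Nirenberg and Young give, for $w\in V$ and $\eta>0$,
$$\Big|\int e(v)w\cdot w\Big|\le\eta\|\nabla w\|_2^2+C_\eta\lambda_q(v)\|w\|_2^2. \tag{2.5}$$

We also need the following result of Diening and Kaplický [DK]. It is their interior estimate, summed over a finite cover of the torus and combined with the energy estimate.

**Theorem A.** *If $v\in V$ solves $\operatorname{div}(|e(v)|^{p-2}e(v))=\operatorname{div}Z+\nabla\pi$ on $\mathbb T^3$, $p<q<3p$, and $Z\in L^{q/(p-1)}$, then $\|\nabla v\|_q^{p-1}\le C\|Z\|_{q/(p-1)}$.*

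Finally, let $\mathbb S$ be the space of trace-free symmetric $3\times3$ matrices. For $\xi\ne0$, $n=\xi/|\xi|$ and a symmetric matrix $a$, define
$$\Pi(\xi)a=n\otimes an+an\otimes n-2(n\cdot an)\,n\otimes n .$$
This is an orthogonal projection with range in $\mathbb S$, so $\Theta(\xi)=2\Pi(\xi)-1$ is an isometry of $\mathbb S$. With $\Pi(0)=0$, the Fourier multiplier $\Pi$ is bounded on $L^r(\mathbb T^3)$ for $1<r<\infty$. Its range consists of the strains of divergence-free fields, and $\Pi Z=0$ if and only if $\operatorname{div}Z$ is a gradient. If $\mathbb P$ denotes the Leray projection, then
$$e(\mathbb P\operatorname{div}Z)=\tfrac12\Delta\Pi Z. \tag{2.6}$$

## 3. Proof of Theorem 2

### 3.1. A weighted norm

Fix $\beta=1/16$. Let $X=L^2(\mathbb R^3,|x|^{-3-2\beta}dx;\mathbb S)$, which embeds continuously in the tempered distributions. Define a norm on $X$ by
$$\|f\|_*^2=\inf_{g\in X}\Big\{\big\||x|\nabla g\big\|_X^2+144\|f-g\|_X^2\Big\}.$$

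**Lemma 3.**

*(i) $\|f\|_*\le12\|f\|_X\le193\|f\|_*$.*

*(ii) If $\Psi:\mathbb S\to\mathbb S$ is $L$-Lipschitz and $\Psi(0)=0$, then $\|\Psi\circ f\|_*\le L\|f\|_*$.*

*(iii) If $f,h\in X$ and $\hat h=\Theta\hat f$ on $\mathbb R^3\setminus\{0\}$, then $\|h\|_*\le2.53\,\|f\|_*$.*

*Proof.* For (ii), use $\Psi\circ g$ as a competitor in the infimum.

For the other parts we complexify, take the Fourier transform in $\log|x|$, and expand in spherical harmonics:
$$f(x)=\frac1{\sqrt{2\pi}}\int_{\mathbb R}\sum_{l\ge0}|x|^zf_l(s,x/|x|)\,ds,\qquad z=\beta+is.$$
The entries of $f_l(s,\cdot)$ are spherical harmonics of degree $l$. By Plancherel's theorem, $\|f\|_X^2=\int\sum_l\|f_l\|^2_{L^2(S^2)}ds$. The same formula with the weights $\kappa_l=l(l+1)+|z|^2$ gives $\||x|\nabla f\|_X^2$. Minimizing mode by mode, we obtain
$$\|f\|_*^2=\int\sum_lw_l\|f_l\|_{L^2(S^2)}^2\,ds,\qquad w_l=\frac{144\kappa_l}{144+\kappa_l}.$$
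Since $\kappa_l\ge\beta^2$, we have $1\le144/w_l\le1+192^2$. This proves (i).

Let $\mathcal Y_l$ be a spherical harmonic of degree $l$. On $\xi\neq0$, the Fourier transform of $|x|^z\mathcal Y_l(x/|x|)$ is
$$c_l\,|\xi|^{-3-z}\mathcal Y_l(\xi/|\xi|),\qquad c_l=2^{z+3}\pi^{3/2}(-i)^l\,\frac{\Gamma(\frac{l+3+z}2)}{\Gamma(\frac{l-z}2)}\ne0.$$
This is Bochner's formula [SW, Ch. IV, Theorem 4.1], continued analytically in $z$. Let $c$ be the diagonal operator $(c_l)$. Let $\mathcal O$ act on the coefficients $(f_l(s,\cdot))_l$ by $c^{-1}\Theta c$, where $\Theta$ acts on $L^2(S^2;\mathbb S)$ by pointwise multiplication. We bound $\mathcal O$ in the norm $\|\cdot\|_*$.

The operator $\Theta$ is unitary. It commutes with the antipodal map and with the action of $SO(3)$ that rotates both the argument and the matrix value. The space $\mathbb S$ is the irreducible representation of spin 2. By the Clebsch–Gordan rule, the isotypic component of spin $j$ contains only degrees $|j-2|\le l\le j+2$.

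After splitting by parity, $L^2(S^2;\mathbb S)$ is therefore an orthogonal sum of subspaces invariant under $\Theta$ and under the degree projections. Each subspace involves only degrees in a set $\{l,l+2,l+4\}$. On such a subspace, the norm of $c^{-1}\Theta c$ with weights $w_l$ is at most the ratio of the largest to the smallest of the corresponding numbers $d_l=|c_l|/\sqrt{w_l}$.

We have
$$\Big(\frac{d_{l+2}}{d_l}\Big)^2=\frac{|l+3+z|^2}{\kappa_{l+2}}\cdot\frac{\kappa_l}{|l-z|^2}\cdot\frac{144+\kappa_{l+2}}{144+\kappa_l},$$
and
$$|l+3+z|^2-\kappa_{l+2}=\tfrac98(l+3),\qquad \kappa_l-|l-z|^2=\tfrac98l.$$
So all three factors are at least 1, and the product of the first two is at most
$$a_l=\Big(1+\frac9{8(l+2)}\Big)\Big(1+\frac{9l}{8(l-1/16)^2}\Big).$$
It follows that
$$\Big(\frac{d_{l+4}}{d_l}\Big)^2\le a_la_{l+2}\Big(1+\frac{8l+20}{144+l(l+1)}\Big).$$
Here $a_0=1.5625$, $a_1=3.135$, $a_2<2.05$, $a_3<1.705$, and $a_l$ decreases for $l\ge1$. The last factor is at most $3/2$, because $l^2-15l+104>0$.

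For $l=1$ the bound is less than $3.135\cdot1.705\cdot174/146<6.38$. For all other $l$ it is less than $2.05\cdot1.705\cdot1.5<5.3$. Hence $\|\mathcal Of\|_*\le2.53\|f\|_*$.

By Bochner's formula, $\widehat{\mathcal Of}=\Theta\hat f$ away from the origin when $f$ has finitely many nonzero coefficients $f_l$, each smooth and compactly supported in $s$. By density this holds for all $f\in X$. In (iii), $h-\mathcal Of$ thus has Fourier support in $\{0\}$, so it is a polynomial. The space $X$ contains no nonzero polynomial: integrability at infinity forces it to be constant, and integrability at zero forces the constant to vanish. Hence $h=\mathcal Of$. ∎

### 3.2. The nonlinear argument

Since $\Pi$ annihilates multiples of the identity, we may assume that $Z$ is trace-free.

**Step 1: truncation from above.** Let $M=LK$, with $L\ge2$ a large constant, and put $\mu_M(t)=\mu(\min\{t,M\})$. The map $a\mapsto\mu_M(|a|)a$ is Lipschitz and strongly monotone. Hence there is a unique $E\in L^2(\mathbb T^3;\mathbb S)$ with
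$$\Pi E=E,\qquad \Pi\big(\mu_M(|E|)E\big)=\Pi Z. \tag{3.1}$$
If $|E|\le M$ a.e., then $E$ solves the untruncated equation, and strict monotonicity gives $E=e(v)$. It therefore suffices to derive a contradiction, for large $L$, from the assumption that $\{|E|>M\}$ has positive measure.

Test (3.1) with $E$. Where $|E|>M$ we have $|Z||E|\le\frac12\mu_M(|E|)|E|^2$. Elsewhere, $|Z||E|\le\frac12|E|^p+C|Z|^{p'}$. Thus $\int\mu_M(|E|)|E|^2\lesssim K^p\ell^3$. For large $L$ this gives
$$\big|\{x\in\mathbb T^3:|E(x)|>M/2\}\big|\le CL^{-p}\ell^3\le\ell^3/2. \tag{3.2}$$

Strong monotonicity also gives $\|E(\cdot+y)-E\|_2\le\|Z(\cdot+y)-Z\|_2$. Since $\beta<1/4$, Fubini's theorem shows that $E(x_0+\cdot)-E(x_0)\in X$ for a.e. $x_0$. Fix such a point with $|E(x_0)|>M$. For a periodic function $f$, write $\tilde f=f(x_0+\cdot)-f(x_0)$.

**Step 2: truncation from below.** Set
$$b=\frac{100}{63},\qquad \vartheta(t)=b\,\frac{\mu_M(t)}{\mu(M)},\qquad \vartheta_+=\max\{\vartheta,\tfrac12\},\qquad Z_1=\frac{bZ}{\mu(M)},$$
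$$Y=E+\vartheta_+(|E|)E,\qquad G=E-\vartheta_+(|E|)E,\qquad \rho=(\vartheta_+-\vartheta)(|E|)\,E.$$

The function $\vartheta$ is nondecreasing, and $(t\vartheta(t))'\le(p-1)b\le2$. So the derivative of $a\mapsto\vartheta_+(|a|)a$ is symmetric with spectrum in $[\frac12,2]$, and the same is true of its averages along segments. For such a matrix $D$ we have $\|(1-D)(1+D)^{-1}\|\le\frac13$. Hence $G$ is a $\frac13$-Lipschitz function of $Y$, and Lemma 3(ii) gives
$$\|\tilde G\|_*\le\tfrac13\|\tilde Y\|_*<\infty. \tag{3.3}$$

For $t\le M$ we have $\vartheta(t)\ge b(t/M)^{p-2}\ge b(t/M)^{0.26}$. Since $4^{50/13}>200$,
$$|\rho|\le M\max_{x\ge0}\Big(\frac x2-bx^{1.26}\Big)=\frac{13}{126}\,4^{-50/13}M<\frac M{1900}.$$
Where $\rho\ne0$, we have $|E|<0.315^{50/13}M<M/30$, and so $|Y|=\frac32|E|<M/20$. On the other hand, $|Y(x_0)|>(1+b)M>2.58M$. Thus $|Y-Y(x_0)|>2.5M$ wherever $\rho\neq0$. As $\rho(x_0)=0$, we get $|\tilde\rho|\le|\tilde Y|/4750$ pointwise. By Lemma 3(i),
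$$\|\tilde\rho\|_*\le\frac{193}{4750}\|\tilde Y\|_*. \tag{3.4}$$

**Step 3: absorption.** By (3.1), $\Pi E=E$ and $\Pi(\vartheta_+(|E|)E-\rho-Z_1)=0$. Therefore
$$Y-\rho-Z_1=\Theta(G+\rho+Z_1).$$
Regard both sides as periodic distributions on $\mathbb R^3$. Subtracting constants does not change their Fourier transforms away from the origin. Lemma 3(iii), (3.3) and (3.4) give
$$\|\tilde Y\|_*\le\Big(\frac{2.53}3+3.53\cdot\frac{193}{4750}\Big)\|\tilde Y\|_*+3.53\|\tilde Z_1\|_*.$$
The number in parentheses is less than $0.99$. Using Lemma 3(i), (1.2) and $\mu(M)\ge M^{p-2}$, we conclude that
$$\|\tilde Y\|_X\lesssim\|\tilde Z_1\|_X\lesssim M^{2-p}K^{p-1}\ell^{-\beta}=L^{1-p}M\ell^{-\beta}.$$

By (3.2), $|E|\le M/2$ on at least half of the cube of side $\ell$ centred at $x_0$. On that set, $|Y-Y(x_0)|\ge(1+b)M/2\ge M$. Hence $\|\tilde Y\|_X\ge M\ell^{-\beta}/\sqrt2$. This is a contradiction for large $L$, and Theorem 2 is proved. ∎

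## 4. The deterministic estimate

In this section $p_*(d)<p<1+d/2$. For $\varepsilon>0$ put $J=e^{\varepsilon\Delta}$ and $B_\varepsilon(v)=JB(Jv)$. Consider
$$U'+AU+B_\varepsilon(U)=0,\qquad U(0)\in H\cap C^\infty,\qquad\|U(0)\|_2\le R. \tag{4.1}$$
Implicit constants may depend on $R$, but not on $\varepsilon$ or on higher norms of $U(0)$.

The map $B_\varepsilon$ is Lipschitz on bounded subsets of $H$, and $\langle B_\varepsilon(v),v\rangle=0$. The theory of Lipschitz perturbations of subdifferentials [Br, Ch. III] gives a unique global solution, which depends continuously on its initial value in $H$. The solution is locally Lipschitz from $[0,\infty)$ to $H$, and $\Phi(U)'=\langle AU,U'\rangle$ a.e. The energy identity yields
$$\|U(t)\|_2\le Re^{-ct},\qquad\int_0^\infty\Phi(U)\,dt\lesssim1. \tag{4.2}$$

Write $F=F(e(U))$. For an increment $\delta U$ in time or in space, (2.2) and (2.4) give
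$$\frac12\frac d{dt}\|\delta U\|_2^2+c\|\delta F\|_2^2\le\Big|\int e(JU)\,J\delta U\cdot J\delta U\Big|. \tag{4.3}$$
Since $\|e(JU)\|_\infty\le C_\varepsilon e^{-ct}$, it follows that
$$U',\nabla U\in L^\infty(0,\infty;L^2),\qquad\partial_tF,\nabla F\in L^2(0,\infty;L^2). \tag{4.4}$$
These norms depend on $\varepsilon$ and $U(0)$. We use only their finiteness.

**Proposition 4.** *There is $q=q(d,p)\in(d/2,\infty]$ such that $\int_0^1\lambda_q(U)\,dt\le C(R)$.*

### 4.1. Dimension three

Here $11/5<p<5/2$. Define
$$a=\|U'\|_2,\qquad g=\|\partial_tF\|_2,\qquad\mathcal Mf(t)=\sup_{0<h\le1}\frac1h\int_t^{t+h}f,\qquad\Lambda=1+\mathcal Ma+(\mathcal Mg)^{2/3}.$$
For a.e. $t$ we have $a\le\Lambda$ and
$$\Phi(U)\asymp\langle AU,U\rangle=-\langle U',U\rangle\lesssim a\le\Lambda. \tag{4.5}$$

**Lemma 5.** *Let $q=\infty$ if $p\le2.26$, and $q=27/4$ otherwise. There is $\alpha\in(0,1)$ such that, for a.e. $t$,*
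$$\lambda_q(U)+\|B_\varepsilon(U)\|_2\lesssim\Lambda^{1-\alpha}.$$

*Proof.* Fix $t$ such that (4.5) holds and $\Lambda=\Lambda(t)<\infty$. Put
$$\ell=\Lambda^{-2/(5p-6)}\le1,\qquad K=\ell^{-5/2}.$$
Then
$$K^p\ell^3=\Lambda,\qquad\ell^2\Lambda=K^{p-2},\qquad\ell^{-3}\le K^{p-1}. \tag{4.6}$$
The last inequality uses $p\ge11/5$. From (4.5), Sobolev's inequality and interpolation with $L^2$,
$$\|\nabla U\|_p\lesssim K\ell^{3/p},\qquad\|U\|_m\lesssim\ell^{3/m-3/2}\quad(2\le m\le6). \tag{4.7}$$

*Step 1: time increments.* For $0<h\le1/\Lambda$, write $\delta_hU=U(t+h)-U(t)$ and $\zeta=(h\Lambda)^{2/p}\le1$. The definition of $\Lambda$ and (2.2) give
$$\|\delta_hU\|_2\le h\Lambda\le\zeta,\qquad\|\nabla\delta_hU\|_p^p\lesssim\|\delta_hF\|_2^2\le h^2\Lambda^3=\zeta^p\Lambda.$$
Thus $\delta_hU/\zeta$ also satisfies (4.7). Let $\mathcal T=S(e(U))-J(JU\otimes JU)$. By (2.1), Hölder's inequality, (4.6), and (4.7) with $m=2p'$,
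$$\|\mathcal T\|_{p'}\lesssim K^{p-1}\ell^{3/p'},\qquad\sup_{0<s\le h}\|\delta_s\mathcal T\|_{p'}\lesssim\zeta K^{p-1}\ell^{3/p'}. \tag{4.8}$$

*Step 2: Hölder continuity of $Q=\Pi\mathcal T(t)$.* Since $U'=\mathbb P\operatorname{div}\mathcal T$, identity (2.6) gives
$$Q=\frac2h\Delta^{-1}e(\delta_hU)-\frac1h\int_0^h\Pi\delta_s\mathcal T\,ds .$$
Take a smooth Littlewood–Paley decomposition $Q=\sum_{j\ge0}Q_j$, where $Q_0$ has frequencies $\lesssim1/\ell$ and $Q_j$ has frequencies $\asymp2^j/\ell$ for $j\ge1$. Bernstein's inequality and (4.8) give $\|Q_0\|_\infty\lesssim K^{p-1}$. For $j\ge1$ and $\varrho=2^{-j}$, Bernstein's inequality, Step 1 and (4.6) give
$$\|Q_j\|_\infty\lesssim K^{p-1}(h\Lambda)^{2/p}\Big(\frac{\varrho^{2-3/p}}{h\Lambda}+\varrho^{-3/p'}\Big).$$
Choosing $h\Lambda=\varrho^{5-6/p}$, we get $\|Q_j\|_\infty\lesssim K^{p-1}\varrho^\gamma$ with
$$\gamma=\frac{(3p-4)(3-p)}{p^2}>\frac14\qquad(2\le p\le5/2).$$
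Summing over $j$ gives
$$\|Q\|_\infty+\ell^{1/4}[Q]_{1/4}+\ell^{-3/p'}\|Q\|_{p'}\lesssim K^{p-1}. \tag{4.9}$$
At time $t$, the field $U$ solves the stationary system
$$\Pi S(e(U))=\Pi Z,\qquad Z=Q+J(JU\otimes JU). \tag{4.10}$$

*Step 3: higher integrability.* Let $6\le r<3p$ and $N=\|\nabla U\|_r/(K\ell^{3/r})$. Since $p\le3$, the difference $S(e)-2\nu|e|^{p-2}e$ is bounded. The field $Z$ is also bounded, so Theorem A shows that $N<\infty$ and
$$\|\nabla U\|_r^{p-1}\lesssim1+\|Q\|_{r/(p-1)}+\|U\|_m^2,\qquad m=\frac{2r}{p-1}\in[6,12].$$
By (4.9) and interpolation, the first two terms are $\lesssim(K\ell^{3/r})^{p-1}$. Morrey's inequality on cubes of side $\ell$ gives
$$\|U\|_\infty\lesssim\ell^{-3/2}\|U\|_2+\ell^{1-3/r}\|\nabla U\|_r\lesssim\ell^{-3/2}(1+N).$$
Since $2-12/m\le1$, we obtain from (4.6) and (4.7)
$$\|U\|_m^2\le\|U\|_6^{12/m}\|U\|_\infty^{2-12/m}\lesssim\ell^{-3+6/m}(1+N)\le(K\ell^{3/r})^{p-1}(1+N).$$
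Hence $N^{p-1}\lesssim1+N$. As $p>2$, this proves
$$\|\nabla U\|_r\lesssim K\ell^{3/r}\qquad(6\le r<3p). \tag{4.11}$$

*Step 4: conclusion.* First,
$$\|B_\varepsilon(U)\|_2\le\|U\|_3\|\nabla U\|_6\lesssim K=\Lambda^{5/(5p-6)},$$
and the exponent is less than 1 because $p>11/5$.

If $p>2.26$, then $27/4<3p$, and (4.11) gives $\lambda_{27/4}(U)\lesssim\ell^{-37/14}$. This suffices, because $\Lambda=\ell^{-(5p-6)/2}$ and $(5p-6)/2>2.65>37/14$.

If $p\le2.26$, then (4.11) with $r=6$ gives $\|U\|_\infty+\ell^{1/2}[U]_{1/2}\lesssim\ell^{-3/2}$. Together with (4.6), (4.7) and (4.9), this shows that the field $Z$ in (4.10) satisfies (1.2) up to a constant. Theorem 2 gives $\lambda_\infty(U)\lesssim K$. ∎

*Proof of Proposition 4 for $d=3$.* Let $\omega(t)=t^{2+\alpha}e^{-t}$. Integrals are over $(0,\infty)$ unless indicated otherwise. By (4.4) and the maximal theorem, $\int\omega\Lambda^3<\infty$.

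By (4.3), (2.5) and Lemma 5,
$$\frac d{dt}\|\delta_hU\|_2^2+c\|\delta_hF\|_2^2\lesssim\Lambda^{1-\alpha}\|\delta_hU\|_2^2 .$$
Multiply by $\omega/h^2$ and integrate. Use $\omega'\le3\omega/t$ and $\|\delta_hU\|_2\le h\Lambda$, and let $h\to0$. This gives
$$\int\omega g^2\lesssim\int\omega\big(t^{-1}\Lambda^2+\Lambda^{3-\alpha}\big). \tag{4.12}$$

By (2.1) and (4.5), $|\Phi(U)'|\lesssim\|F\|_2\,g\lesssim a^{1/2}g$. Testing (4.1) with $U'$ therefore gives $a^2\lesssim a^{1/2}g+\Lambda^{1-\alpha}a$, and so
$$a^3\lesssim g^2+\Lambda^{3-\alpha}. \tag{4.13}$$

We have $\omega(t)\le3\omega(s)$ for $t\le s\le t+1$. Hence the maximal theorem shows that $\mathcal M$ is bounded on $L^2(\omega\,dt)$ and $L^3(\omega\,dt)$. With (4.12) and (4.13),
$$\int\omega\Lambda^3\lesssim1+\int\omega(a^3+g^2)\lesssim1+\int\omega\big(t^{-1}\Lambda^2+\Lambda^{3-\alpha}\big).$$
Young's inequality now gives $\int\omega\Lambda^3\lesssim1+\int\omega(1+t^{-3})\lesssim1$. Finally, by Hölder's inequality,
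$$\int_0^1\lambda_q(U)\lesssim\int_0^1\Lambda^{1-\alpha}\le\Big(\int_0^1t^{2+\alpha}\Lambda^3\Big)^{\frac{1-\alpha}3}\Big(\int_0^1t^{\alpha-1}\Big)^{\frac{2+\alpha}3}\lesssim1.\qquad∎$$

### 4.2. Dimensions $d\ge4$

*Proof of Proposition 4 for $d\ge4$.* Put $q=pd/(d-2)$, $y=1+\|\nabla U\|_2^2$ and $D=\|\nabla U\|_q^p$. By the inequalities of Korn and Sobolev, $D\lesssim\|\nabla F\|_2^2+\Phi(U)$. Spatial increments in (4.3) give, in the sense of distributions,
$$y'+cD\lesssim\|\nabla U\|_3^3+\Phi(U).$$

If $p\ge3$, then $\|\nabla U\|_3^3\lesssim1+\Phi(U)$. Otherwise $d=4$ and $p>1+\sqrt3$, so $q>4$ and $p/(p-2)\le p+2$. In that case
$$\|\nabla U\|_3^3\le\|\nabla U\|_2\|\nabla U\|_4^2\le\eta D+C_\eta\|\nabla U\|_2^{p/(p-2)}\le\eta D+C'_\eta(1+\Phi(U))y.$$
In both cases, $y'+cD\le C(1+\Phi(U))y$.

The condition $p>p_*(d)$ allows us to choose $\alpha$ with $2/p<\alpha<p-d/2$. Multiply the last inequality by $t^\alpha\exp(-C\int_0^t(1+\Phi(U)))$ and integrate. By (4.2) and Hölder's inequality,
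$$\int_0^1t^\alpha D\lesssim\int_0^1t^{\alpha-1}(1+\Phi(U))^{2/p}\lesssim1.$$
We have $\lambda_q(U)\le D^\varkappa$ with $\varkappa=1/(1+p-d/2)$. Therefore
$$\int_0^1\lambda_q(U)\le\Big(\int_0^1t^\alpha D\Big)^\varkappa\Big(\int_0^1t^{-\alpha/(p-d/2)}\Big)^{1-\varkappa}\lesssim1.\qquad∎$$

## 5. The stochastic equation

Let $p>p_*(d)$ and let $u$ be an energy solution. Fix $R\ge1$ and define
$$\tau=T\wedge\inf\Big\{t:\|u(t)\|_2+\int_0^t\Phi(u)\,ds\ge R\Big\}.$$
Constants may now depend also on $T$ and $\sigma$. Before time $\tau$, the Hilbert–Schmidt norm of $\sigma(u)$ is bounded by a constant.

### 5.1. Moments of the dissipation

The noise need not take values in $V$, so we cannot apply Itô's formula to $\Phi(u)$. We apply it instead to the squared distance from a sublevel set of $\Phi$.

**Lemma 6.** *For every integer $k\ge1$, $\ \mathbb E\int_0^\tau t^{k-1}\Phi(u)^k\,dt\le C_k$.*

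*Proof.* The case $k=1$ follows from the definition of $\tau$. Assume the claim for $k$.

Let $P_n$ be the projection onto Fourier modes in $[-n,n]^d$. These projections are uniformly bounded on $V$ and converge strongly to the identity. Put $u_n=P_nu$. For $a\ge1$, let $v_n$ be the $L^2$-nearest point to $u_n$ in the closed convex set $\mathcal C_n=\{v\in P_nH:\Phi(v)\le a\}$.

The function $\psi=\operatorname{dist}(\cdot,\mathcal C_n)^2$ on $P_nH$ has a 2-Lipschitz gradient, and $\nabla\psi(u_n)=2(u_n-v_n)$. It vanishes on the open set $\{\Phi<a\}$, and $\psi(u_n)\le\|u_n\|_2^2$. Apply the finite-dimensional Itô formula to $t^k$ times a mollification of $\psi$, and then remove the mollification. This gives
$$0\le\mathbb E\int_0^\tau\Big[Ct^{k-1}\mathbf 1_{\{\Phi(u_n)\ge a\}}-2t^k\langle Au+B(u),u_n-v_n\rangle\Big]dt,$$
with $C$ independent of $n$ and $a$.

Write $\Phi=\Phi(u)$ and let $n\to\infty$. The integrand is bounded in absolute value by $C(a+\Phi)$. Where $\Phi<a$, it vanishes for large $n$. Where $\Phi\ge a$, convexity and (2.3) give
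$$-\langle Au+B(u),u_n-v_n\rangle=-\langle Au,u-v_n\rangle+\langle B(u),v_n\rangle+o(1)\le a-\Phi+C\Phi^\gamma+o(1),$$
with $\gamma=(2\theta+1)/p<1$. Fatou's lemma yields
$$\mathbb E\int_0^\tau t^k(\Phi-a)_+\,dt\lesssim\mathbb E\int_0^\tau\big(t^{k-1}+t^k\Phi^\gamma\big)\mathbf 1_{\{\Phi\ge a\}}\,dt.$$

Multiply by $a^{k-1}$ and integrate over $1\le a\le L$. With $\Phi_L=\min\{\Phi,L\}$, we have $\int_1^L(\Phi-a)_+a^{k-1}da\ge c\Phi\Phi_L^k-\Phi$. Thus
$$\mathbb E\int_0^\tau t^k\Phi\Phi_L^k\,dt\lesssim1+\mathbb E\int_0^\tau t^{k-1}\Phi^k\,dt+\mathbb E\int_0^\tau t^k\Phi^\gamma\Phi_L^k\,dt.$$
The left side is finite, and $\Phi^\gamma\Phi_L^k\le\eta\Phi\Phi_L^k+C_\eta$ uniformly in $L$. Absorbing the last term and letting $L\to\infty$ proves the claim for $k+1$. ∎

### 5.2. An integrable growth rate

**Proposition 7.** *There is a progressively measurable process $m\ge0$ with $\mathbb E\int_0^\tau m\,dt\le C$ such that, almost surely, for a.e. $t<\tau$, all $w\in V$ and all $\eta>0$,*
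$$\Big|\int e(u(t))w\cdot w\Big|\le\eta\|\nabla w\|_2^2+C_\eta m(t)\|w\|_2^2. \tag{5.1}$$

*Proof.* Put $r=2/(2p-d)$, so that $\lambda_p(v)=(\|e(v)\|_p^p)^r$. If $p\ge1+d/2$, then $r\le1$, and by (2.5) we may take $m=1+\Phi(u)$. Assume $p<1+d/2$. Since $p>(d+1)/2$, we have $1<r<2$. For $t>1$ take $m=\Phi(u)^r$, which is integrable there by Lemma 6.

We first observe that
$$\varpi(\varepsilon):=\sup_{v\in V,\ \|v\|_2\le R}\frac{\|B(v)-B_\varepsilon(v)\|_{V^*}}{1+\|\nabla v\|_p^{p-1}}\longrightarrow0\qquad(\varepsilon\to0).$$
Indeed, both $B$ and $B_\varepsilon$ satisfy (2.3), and $2\theta<p-1$. So the quotient is uniformly small when $\|\nabla v\|_p$ is large. Bounded subsets of $V$ are relatively compact in $L^{2p'}$, so $B_\varepsilon\to B$ uniformly on them.

For $j\ge1$, let $t_j=2^{-j}$ and $I_j=(t_j,2t_j]\cap[0,\tau)$. By dominated convergence, we can choose a deterministic $\varepsilon_j>0$ such that
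$$\mathbb E\big[\mathbf 1_{\{\tau>t_j\}}\|(1-e^{\varepsilon_j\Delta})u(t_j)\|_2^2\big]+\varpi(\varepsilon_j)^{p'}\le t_j .$$
Let $U_j$ solve (4.1) with $\varepsilon=\varepsilon_j$, starting at time $t_j$ from $\mathbf 1_{\{\tau>t_j\}}e^{\varepsilon_j\Delta}u(t_j)$. Its whole path is $\mathcal F_{t_j}$-measurable.

Put $z=u-U_j$ on $I_j$. Itô's formula, (2.2), (2.4), (2.5) and Young's inequality give
$$d\|z\|_2^2+c\|\nabla z\|_p^p\,dt\le C\Big[\lambda_q(U_j)\|z\|_2^2+1+\varpi(\varepsilon_j)^{p'}(1+\Phi(U_j))\Big]dt+2\langle z,\sigma(u)\,dW\rangle,$$
where $q$ is the exponent from Proposition 4. Multiply by $\exp(-C\int_{t_j}^t\lambda_q(U_j))$. By that proposition, this factor is bounded below by a positive deterministic constant. Since $\|z\|_2\le2R$, the stochastic integral has mean zero. Using (4.2), we obtain
$$\mathbb E\int_{I_j}\|\nabla z\|_p^p\,dt\lesssim t_j. \tag{5.2}$$

On $I_j$ define
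$$f=\min\{\Phi(u),\|\nabla z\|_p^p\},\qquad m=\lambda_q(U_j)+f^r.$$
If $f=\Phi(u)$, then (5.1) follows from (2.5) applied to $u$ with exponent $p$. Otherwise it follows from (2.5) applied to $U_j$ with exponent $q$ and to $z$ with exponent $p$.

It remains to sum over $j$. By (5.2) and Lemma 6,
$$\mathbb E\int_{I_j}f\lesssim t_j,\qquad\mathbb E\int_{I_j}f^k\lesssim t_j^{1-k}.$$
Hölder's inequality gives
$$\mathbb E\int_{I_j}f^r\lesssim t_j^{\,2-r-(r-1)/(k-1)}.$$
Since $r<2$, the exponent is positive for large $k$.

For the other term, return to the final Hölder inequality in §4.1 or §4.2 and apply it on $(0,t_j)$ instead of $(0,1)$. Its second factor is then a constant times a positive power of $t_j$. Hence $\int_{I_j}\lambda_q(U_j)\lesssim t_j^{\,c}$ for some $c=c(d,p)>0$. Both bounds are summable in $j$. ∎

### 5.3. Proof of Theorem 1

Let $u$ and $\tilde u$ be energy solutions driven by the same noise, and put $w=u-\tilde u$. Construct $\tau$ and $m$ from $u$. Itô's formula, (2.2), (2.4), Proposition 7 and the Lipschitz bound on $\sigma$ give, on $[0,\tau]$,
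$$d\|w\|_2^2\le C(1+m)\|w\|_2^2\,dt+2\langle w,(\sigma(u)-\sigma(\tilde u))\,dW\rangle. \tag{5.3}$$
Thus $\exp(-C\int_0^t(1+m))\|w(t)\|_2^2$, stopped at $\tau$, is a nonnegative local supermartingale. If $w(0)=0$, it vanishes identically. Almost surely $\tau=T$ for all sufficiently large integers $R$. This proves pathwise uniqueness.

For existence we use [RSZ, Theorem 2.6]. It provides a probabilistically weak energy solution for every $u_0\in H$, provided that:

- the embedding $V\subset H$ is compact;
- the drift $-A-B$ is hemicontinuous and $p$-coercive;
- the drift is one-sided Lipschitz in the $H$-norm on bounded subsets of $V$;
- $\|Av+B(v)\|_{V^*}^{p'}\lesssim(1+\|v\|_V^p)(1+\|v\|_2^\kappa)$ for some $\kappa$;
- $\sigma$ is continuous on $H$ with linear growth.

These conditions follow from (2.1)–(2.5), since $p>\max\{p_c,d/2\}$. The Yamada–Watanabe theorem, in the general form of [Ku], then gives strong existence and uniqueness in law. This proves (a).

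For (b), the noise cancels in the equation for $w$. For each fixed sample point, $w\in L^p(0,T;V)$ and $w'\in L^{p'}(0,T;V^*)$. Hence (5.3) holds without the stochastic term, by the deterministic chain rule. The null set in Proposition 7 depends only on $u$. Choose an integer $R$ for which $\tau=T$. Gronwall's lemma gives the estimate with $C_u=\exp(C\int_0^T(1+m))$.

If $\sigma=0$, the energy identity lets us choose $R$ in terms of $\|u(0)\|_2$. Proposition 7, applied to the deterministic path $u$, then bounds $C_u$ in terms of $\|u(0)\|_2,T,d,p,\nu$. ∎
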